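\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ov}{\mathscr{O}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ovr}{\overline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TUE}{\mathrm{TUE}}
\DeclareMathOperator{\diag}{diag}

\title[Overlaps of weakly non-unitary matrices from one determinant]{Eigenvector overlaps of weakly non-unitary matrices \\ from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When one row and one column are deleted from a unitary matrix, the generalized eigenvector overlaps of the remaining block are explicit functions of its eigenvalues. We give a short and self-contained proof of this theorem of Dubach. It uses the invariance of scalar products and one determinant, computed in two ways. We also recover the conditional expectation of the diagonal overlaps of $\TUE(N,1)$, by a reflection in the unit circle.
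\end{abstract}

\maketitle

\section{Introduction}

\subsection*{General Presentation}
Deleting $M$ rows and $M$ columns from a Haar-distributed unitary matrix of size $N+M$ produces the truncated unitary ensemble $\TUE(N,M)$. Its eigenvalue density was found by \.Zyczkowski \& Sommers \cite{ZS}. Its eigenvectors were studied by Dubach, first for $M \geq N$ \cite{DubachSpherical} and then in the weakly non-unitary case $M=1$ \cite{Dubach}, which is the subject of this note.

\medskip

The non-orthogonality of eigenvectors is measured by the following quantities.

\begin{definition}
Let $G$ be an $N\times N$ matrix with distinct eigenvalues $\la_1,\dots,\la_N$. Choose rows $L_i$ and columns $R_i$ such that
\[
L_i G = \la_i L_i, \qquad G R_i = \la_i R_i, \qquad L_i R_j = \delta_{ij},
\]
and write $\langle L_i | L_j \rangle = L_i L_j^*$ and $\langle R_j | R_i \rangle = R_j^* R_i$. For $q \geq 1$, the $q$-overlaps of $G$ are
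\begin{equation}\label{def_overlap}
\Ov_{i_1 j_1 \dots i_q j_q} := \prod_{l=1}^q \langle L_{i_l} | L_{j_l} \rangle \langle R_{j_l} | R_{i_{l+1}} \rangle,
\qquad i_{q+1} := i_1 .
\end{equation}
\end{definition}

For $q=1$ these are the overlaps studied by Chalker \& Mehlig \cite{CM}, and $\Ov_{ii}$ is the squared condition number of $\la_i$. The general definition is due to Crawford \& Rosenthal \cite{CR}.

The main theorem of \cite{Dubach} states that, for $M=1$, the spectrum alone determines every $q$-overlap. The proof given there passes to a Schur form of $G$. Successive recursions then yield the columns and rows of that form, the coordinates of its left and right eigenvectors, and their scalar products. The same method is used by Dubach \& Reker \cite{DR}. Our purpose is to show that none of these recursions is needed.

\subsection*{Results}
Both theorems below are from \cite{Dubach}, and our contribution is confined to their proofs. Set
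\begin{equation}\label{def_pi}
\pi_i := \prod_{k \neq i} \frac{\la_i \ovr{\la_k} - 1}{\la_i - \la_k}.
\end{equation}
The main theorem is deterministic, and is proved in Section \ref{sec_overlaps}.

\begin{theorem}\label{thm_main}
Let $G$ be obtained by deleting one row and one column from a unitary matrix of size $N+1$, and assume that its eigenvalues $\la_1,\dots,\la_N$ are distinct. Then
\begin{equation}\label{main_formula}
\Ov_{i_1 j_1 \dots i_q j_q} =
\prod_{l=1}^q
\frac{(1-|\la_{i_l}|^2)(1-|\la_{j_l}|^2)}{(1-\la_{i_l}\ovr{\la_{j_l}})(1-\la_{i_{l+1}}\ovr{\la_{j_l}})}
\, \pi_{i_l} \ovr{\pi_{j_l}}
\end{equation}
for every $q \geq 1$ and all indices for which the right-hand side is defined.
\end{theorem}

Eigenvalues at the origin or on the unit circle are allowed. The right-hand side can be undefined only if one of the selected eigenvalues has modulus one. In that case the overlap is $0$ or $1$, as we check at the end of Section \ref{sec_overlaps}.

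Section \ref{sec_expectation} treats the probabilistic consequence. There the eigenvalues are labelled in uniformly random order, and conditioning is defined through their joint density.

\begin{theorem}\label{thm_exp}
Let $G$ have law $\TUE(N,1)$, let $|z|<1$, and put $x=|z|^2$. Then
\begin{equation}\label{exp_formula}
\E_{\la_1=z} \Ov_{11} = \frac{(N+1)(1-x) + x^{N+1} - 1}{1 - x^{N+1} - (N+1)(1-x)x^N}.
\end{equation}
As $N \to \infty$, we have $\frac1N \E_{\la_1=z} \Ov_{11} \to 1-|z|^2$ for fixed $z$. If instead $N(1-|z|^2) \to \kappa \in (0,\infty)$, then
\begin{equation}\label{edge_limit}
\E_{\la_1=z} \Ov_{11} \longrightarrow \frac{1-(1-\kappa)e^{\kappa}}{e^{\kappa}-1-\kappa}.
\end{equation}
\end{theorem}

\subsection*{Related arguments and open questions}
The closest earlier argument concerns rank-one anti-Hermitian perturbations of Hermitian matrices, with $q=1$. For that model, Fyodorov \& Mehlig \cite{FM} obtain the overlaps from the residues of the scattering matrix; see also \cite[Proposition 4.11]{Forrester} and the supplement to Fyodorov \& Osman \cite{FO}. We take from these works the idea of reducing the overlaps to one number per eigenvalue. Lemma \ref{lem_scalar}, which makes this reduction, is the unitary form of the standard Bell--Steinberger relation.

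From that point, two classical methods could complete the proof. The first follows \cite{FM}. In the notation \eqref{blocks} below, one introduces the function $\al + w(zI_N-G)^{-1}v$ and shows that its reciprocal is a finite Blaschke product (see \cite{AGT} for the theory of such characteristic functions). One then expands the resolvent in eigenvectors and compares the residues of the two expressions. The second method recognizes in Lemma \ref{lem_scalar} a rescaled Cauchy matrix, checks that the scaling factors are nonzero, and applies the formula for the inverse of a Cauchy matrix.

Lemma \ref{lem_det} replaces either method. It gives the identity that the residues would give, but reads it from a determinant whose expansion has a single term. No resolvent, scattering function or inversion formula is required, and no case has to be set aside. Evaluating a bordered diagonal determinant at a diagonal entry is a familiar device in Hermitian inverse eigenvalue problems \cite{BG}, and is related to the identities surveyed in \cite{DPTZ}. In those problems the answer involves two spectra, that of the full matrix and that of its block. Here we shift only the block, and unitarity then expresses the answer through the spectrum of the block, up to a phase that cancels.

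Our argument is specific to $M=1$. It does not address the conjecture in \cite{Dubach} on the law of $\Ov_{ii}$ for general $M$.

\section{Generalized overlaps from one determinant}\label{sec_overlaps}

Let $G$ be as in Theorem \ref{thm_main}. Moving the deleted row and column to the last position preserves unitarity and does not change $G$. We may therefore write the unitary matrix as
\begin{equation}\label{blocks}
U = \begin{pmatrix} G & v \\ w & \al \end{pmatrix},
\qquad \text{and we set} \qquad
a_i := L_i v, \quad b_i := w R_i .
\end{equation}
The first lemma expresses the scalar products through the numbers $a_i$ and $b_i$.

\begin{lemma}\label{lem_scalar}
For all $i,j$,
\[
(1-\la_i\ovr{\la_j}) \langle L_i | L_j \rangle = a_i \ovr{a_j}
\qquad \& \qquad
(1-\la_i\ovr{\la_j}) \langle R_j | R_i \rangle = b_i \ovr{b_j}.
\]
\end{lemma}

\begin{proof}
Unitarity gives $I_N - GG^* = vv^*$ and $I_N - G^*G = w^*w$. Place the first identity between $L_i$ and $L_j^*$, and the second between $R_j^*$ and $R_i$.
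\end{proof}

The second lemma computes the products $a_ib_i$.

\begin{lemma}\label{lem_det}
For every $i$,
\[
a_i b_i = - (\det U) \, (1-|\la_i|^2) \, \pi_i .
\]
\end{lemma}

\begin{proof}
Let $J = \diag(1,\dots,1,0)$. Since $U - \la_i J = U(I_{N+1} - \la_i U^*J)$,
\[
\det (U - \la_i J)
= \det U \cdot \det \begin{pmatrix} I_N - \la_i G^* & 0 \\ -\la_i v^* & 1 \end{pmatrix}
= \det U \prod_{k=1}^N (1-\la_i \ovr{\la_k}).
\]
The matrix $R$ with columns $R_k$ has an inverse with rows $L_k$, so conjugation by $\diag(R,1)$ gives
\[
\det (U - \la_i J)
= \det \begin{pmatrix}
\la_1 - \la_i & & & a_1 \\
& \ddots & & \vdots \\
& & \la_N - \la_i & a_N \\
b_1 & \cdots & b_N & \al
\end{pmatrix}
= - a_i b_i \prod_{k \neq i} (\la_k - \la_i).
\]
Indeed, row $i$ is zero apart from $a_i$, and column $i$ is zero apart from $b_i$, so only the transposition of $i$ and $N+1$ contributes. Equating the two values proves the lemma.
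\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Insert Lemma \ref{lem_scalar} into \eqref{def_overlap}. As $\prod_l b_{i_{l+1}} = \prod_l b_{i_l}$, we obtain
\[
\Ov_{i_1 j_1 \dots i_q j_q}
= \prod_{l=1}^q \frac{a_{i_l} b_{i_l} \; \ovr{a_{j_l} b_{j_l}}}{(1-\la_{i_l}\ovr{\la_{j_l}})(1-\la_{i_{l+1}}\ovr{\la_{j_l}})}.
\]
By Lemma \ref{lem_det} and $|\det U| = 1$, this is \eqref{main_formula}.
\end{proof}

In particular, for $|\la_i|<1$ the diagonal overlap is
\begin{equation}\label{diag_overlap}
\Ov_{ii} = |\pi_i|^2 = \prod_{k \neq i} \left| \frac{1 - \ovr{\la_i} \la_k}{\la_i - \la_k} \right|^2 .
\end{equation}

\begin{remark}
Lemma \ref{lem_scalar} also gives the overlaps for which \eqref{main_formula} reads $0/0$. The eigenvalues are distinct and lie in the closed unit disk, so $\la_i\ovr{\la_j}=1$ only when $i=j$ and $|\la_i|=1$. Suppose that $|\la_m|=1$. The lemma gives $a_m=b_m=0$, and then $\langle L_m|L_k\rangle = \langle R_k|R_m\rangle = 0$ for all $k \neq m$. Hence any overlap involving both $m$ and another index is $0$. Moreover, $L_m^*$ and $R_m$ are both orthogonal to every $R_k$ with $k\neq m$, so they are proportional. Thus $\|L_m\| \|R_m\| = |L_mR_m| = 1$, and $\Ov_{m\dots m}=1$.
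\end{remark}

\section{The mean diagonal overlap by reflection}\label{sec_expectation}

\subsection{An identity for radial weights}
Let $\rho \geq 0$ be a rotation-invariant function on $\C$ whose moments $m_k := \int_{\C} |\la|^{2k} \rho(\la) \, \dd^2\la$ are finite and positive for $0 \leq k < N$. Consider random points $\la_1,\dots,\la_N$ with joint density proportional to
\begin{equation}\label{density}
|\Delta(\la_1,\dots,\la_N)|^2 \prod_{k=1}^N \rho(\la_k),
\qquad
\Delta(\la_1,\dots,\la_N) := \prod_{j<k} (\la_k - \la_j),
\end{equation}
and put $S(x) := \sum_{k=0}^{N-1} x^k/m_k$.

The next identity takes the place of the tridiagonal determinants in \cite{Dubach}. We cancel denominators against the Vandermonde factor, as in \cite{CM,FM}, and then use the orthogonality of monomials, as in \cite{Kostlan}.

\begin{proposition}\label{prop_ratio}
If $\rho(z)>0$, then for every $\zeta \in \C$,
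\[
\E_{\la_1=z} \prod_{k=2}^N \left| \frac{\zeta - \la_k}{z - \la_k} \right|^2 = \frac{S(|\zeta|^2)}{S(|z|^2)}.
\]
\end{proposition}

\begin{proof}
By \eqref{density}, the left-hand side equals $F(\zeta)/F(z)$, where
\[
F(\zeta) := \int_{\C^{N-1}} |\Delta(\zeta,\la_2,\dots,\la_N)|^2 \prod_{k=2}^N \rho(\la_k) \, \dd^2 \la_k .
\]
The Vandermonde determinant is a sum of terms $\pm \zeta^{n_1} \la_2^{n_2} \cdots \la_N^{n_N}$, one for each ordering $(n_1,\dots,n_N)$ of $0,\dots,N-1$. Two different orderings differ at some position $k\geq2$, so their terms are orthogonal by rotation invariance. Each value of $n_1$ occurs $(N-1)!$ times, whence
\[
F(\zeta) = (N-1)! \; m_0 \cdots m_{N-1} \, S(|\zeta|^2). \qedhere
\]
\end{proof}

\subsection{Application to truncated unitary matrices}
We use one external result, due to \.Zyczkowski \& Sommers \cite{ZS}: the eigenvalues of $\TUE(N,1)$ have joint density proportional to \eqref{density}, with $\rho = 1/\pi$ on the open unit disk and $\rho=0$ elsewhere. For this weight $m_k = 1/(k+1)$, so that
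\begin{equation}\label{S_formula}
S(x) = \sum_{k=0}^{N-1} (k+1)x^k = \frac{1-(N+1)x^N + Nx^{N+1}}{(1-x)^2} \qquad (x \neq 1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_exp}]
Let $z \neq 0$, and let $\zeta = 1/\ovr{z}$ be its reflection in the unit circle. Then $|1-\ovr{z}\la_k|^2 = x \, |\zeta - \la_k|^2$. By \eqref{diag_overlap}, Proposition \ref{prop_ratio} and \eqref{S_formula},
\[
\E_{\la_1=z} \Ov_{11} = \frac{x^{N-1} S(1/x)}{S(x)} = \frac{N - (N+1)x + x^{N+1}}{1-(N+1)x^N + Nx^{N+1}},
\]
which is \eqref{exp_formula}. The formula extends to $z=0$ by continuity, because $F$ is a positive polynomial in $z,\ovr z$ and
\[
F(z)\, \E_{\la_1=z} \Ov_{11} = \int_{\C^{N-1}} |\Delta(\la_2,\dots,\la_N)|^2 \prod_{k=2}^N |1-\ovr{z}\la_k|^2 \rho(\la_k) \, \dd^2\la_k
\]
is also a polynomial in $z,\ovr z$.

For fixed $x<1$ we have $Nx^N \to 0$, which gives the first limit. If $N(1-x) \to \kappa$, then $x^N \to e^{-\kappa}$. In this case \eqref{exp_formula} tends to $(\kappa + e^{-\kappa} - 1)/(1 - e^{-\kappa} - \kappa e^{-\kappa})$, which is \eqref{edge_limit}.
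\end{proof}

\end{document}
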